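# A convergent planar expansion for 3D Yang-Mills theories with a gauge invariant mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudal, Gracey, Sorella, Vandersickel and Verschelde proposed to stabilize 3D Yang-Mills theories in the infrared with the gauge invariant operator $A^2_{\min}$. They supported this with ultraviolet power counting and a one-loop inversion. We prove bounds on the resulting perturbation series that control all loop orders at once and, for the propagator, hold down to zero momentum, although the ghosts are massless. The planar series has a nonzero radius of convergence in $g^2N/m$, as does every order of the $1/N$ expansion. At finite $N$ the $L$-loop coefficient is at most $C^LL!$. The planar inverted series converges as well. We also show that the gauge variant Green functions are infrared finite to all orders if and only if the gauge parameter vanishes at zero momentum. In every linear covariant gauge except the Landau gauge a two-loop divergence survives, and we compute it.

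## 1 Introduction

Three-dimensional Yang-Mills theory describes the magnetic sector of a hot gauge plasma [2]. Its coupling $g^2$ is a mass, so the loop expansion proceeds in powers of $g^2/p$ and breaks down in the infrared [3]. A gluon mass $m$ should turn this into an expansion in $g^2/m$, and several resummation schemes rest on this expectation [4]. Their convergence has been judged by comparing low orders [5].

The authors of [1] introduced the mass through

$$A^2_{\min}=\min_U\int d^3x\,(A^U_\mu)^2 .$$

They argued that this operator is power counting renormalizable in any gauge, and applied the inversion method [6] to the one-loop propagator. They assessed the inverted series only through a rough expansion parameter. They also left open whether further infrared divergences occur outside the Landau gauge.

Our aim is to control the whole series. In the first part we prove a bound on the gauge invariant vertex functions at arbitrary loop order. It implies that the planar theory can be summed, in the continuum and in infinite volume, when $g^2N/m$ is small. To our knowledge this is the first convergence result for the model. In the second part we prove that the inverted series converges, and we determine the covariant gauges in which the stabilization works. We close with a discussion of what remains open.

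## 2 A uniform bound on the perturbation series with $A^2_{\min}$

### 2.1 Preliminaries

We consider pure $SU(N)$ theory in Euclidean space, with

$$S=\frac14\int d^3x\,F_{\mu\nu}^2+\frac{m^2}{2}A^2_{\min}.\tag{1}$$

As in [1], the minimum is defined by its perturbative series. Thus $A^2_{\min}=\int a_\mu^2$, where $a_\mu$ is the transverse field on the orbit of $A_\mu$ [7]. This field is gauge invariant. Its correlators can therefore be computed in the Landau gauge, where $a=A$ and (1) becomes the Curci-Ferrari model. The gluon propagator there is $T_{\mu\nu}(q)/(q^2+m^2)$, with $T$ the transverse projector, and the ghost propagator is $1/q^2$. We use dimensional regularization with $d=3-2\epsilon$.

Much is known at fixed order. The Landau gauge theory has no ultraviolet poles [8]. Its infrared finiteness was argued in [9], and its leading infrared behaviour in four dimensions was found to all orders in [10]. A local and renormalizable formulation of $A^2_{\min}$ in linear covariant gauges was given in [11]. Ultraviolet finiteness in those gauges was proved in [12] for a 3D model that also has Chern-Simons and horizon terms. None of these results limits the growth of the coefficients with the order.

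Bounds on this growth are known for other theories. Planar series converge when divergent subgraphs are omitted, and massive planar theories can be constructed [13]. Exponential bounds hold for massive $\phi^4_3$ graphs and for completely convergent graphs, with an infrared analogue [14]. We borrow the strategy of these works, including the ordering of lines by momentum. Their theorems do not cover our diagrams, which contain divergent gluon subgraphs and arbitrarily long chains of massless ghost lines.

Let $\Gamma_{E,n}$ be the one-particle irreducible (1PI) function with $E$ gluon legs and $n$ insertions of $O=\frac12a_\mu^2$. The legs carry transverse unit polarizations and momenta ordered as $0<|p_1|\le\dots\le|p_E|$. The insertions carry arbitrary momenta. With $\lambda=g^2N/m$, the colour decomposition reads

$$\Gamma_{E,n}=g^{E-2}m^{4-E-2n}\sum_\tau \mathrm{Tr}_\tau\sum_{L,h}N^{1-|\tau|-2h}\,\lambda^L\,\Gamma_\tau^{L,h}.\tag{2}$$

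Here $\mathrm{Tr}_\tau$ is a product of $|\tau|$ traces of the external generators, $L$ is the number of loops and $h$ is the genus.

**Theorem 1.** *There is an absolute constant $C\ge1$ such that, whenever $L\ge1$, $E+2n\ge2$ and $E+2n+L\ge5$,*

$$|\Gamma_\tau^{L,h}|\le K_{E,h}\,n!\,C^{L+n}\,\Phi,\qquad \sum_h|\Gamma_\tau^{L,h}|\le K_E\,n!\,L!\,C^{L+n}\,\Phi,\tag{3}$$

*where $\Phi=\prod_{i=3}^E\max(1,m/|p_i|)$ and the constants $K$ depend only on their indices.*

No condition is placed on partial sums of the momenta, and $\Phi=1$ for $E\le2$.

Besides the results of [8] and the one-loop self energy of [9], we use two standard facts about dimensionally regularized Euclidean diagrams. A *region* is a choice of lines that carry soft momenta. Its *degree* is the power of the soft scale obtained by counting integrations, propagators and vertices.

- **(A)** At non-exceptional momenta, poles arise only from terms of degree zero in the expansion of an ultraviolet subgraph or of a region [15].
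- **(B)** A diagram with two widely separated scales has an asymptotic expansion in powers and logarithms of their ratio. Each term belongs to a region, and its power is at least the degree of that region [16].

### 2.2 Proof of the bound

The argument runs as follows. We first sum three kinds of divergent subgraphs into effective vertices. We then write the logarithm of the integrand as an integral over a momentum scale. At each scale, a counting inequality bounds the integrand in terms of the number of loops. A suitable spanning tree turns these inequalities into a product of identical one-loop integrals.

We set $m=1$ and $\langle q\rangle=\max(1,|q|)$.

#### 2.2.1 The blocks

We regard an insertion of $O$ as a quartic vertex with two external legs. A subgraph consists of some vertices and some of the lines between them. Its legs are the remaining half-lines at these vertices. A bridge is a line whose removal disconnects a graph, so 1PI means connected and without bridges.

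Let a connected subgraph $H$ have $E(H)$ legs, $L(H)$ loops, $I$ lines and $V$ vertices, of which $V_3$ are cubic. Its superficial degree of divergence is

$$\omega(H)=4-E(H)-L(H)=3+I-3V+V_3.\tag{4}$$

We shall use the following property.

**(P)** If $H$ is a proper connected subgraph of a 1PI graph $\gamma$, at least two legs of $H$ are ends of lines of $\gamma$.

Indeed, either $H$ omits a vertex, and then two lines must leave it, or it contains all vertices and omits a line. In particular, every connected subgraph of a diagram in Theorem 1 has $E(H)\ge2$.

A *block* is a 1PI subgraph with at least one loop, only gluon legs, and $\omega\ge0$. By (4) it is a one-loop self energy, a two-loop self energy or a one-loop three-gluon vertex. The diagram itself is not a block, by hypothesis. By (P), no block contains an insertion.

*Maximal blocks have no vertex in common.* Suppose that two blocks $\gamma,\gamma'$ meet and that neither contains the other. Let $K_1,\dots,K_k$ be the components of their intersection. By (P), two legs of $K_j$ are ends of lines of $\gamma$, and two are ends of lines of $\gamma'$. These four legs are distinct, since a common line would belong to $K_j$. Hence $\omega(K_j)\le0$. The last form of (4) gives

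$$\omega(\gamma\cup\gamma')=\omega(\gamma)+\omega(\gamma')-\sum_j\omega(K_j)+3(k-1)\ge0 .$$

The union is 1PI and has only gluon legs, so it is a larger block. This proves the claim.

Contracting the maximal blocks to points gives the *skeleton* of the diagram, which is 1PI and has the following property.

**(S)** Every 1PI subgraph of the skeleton with a loop and only gluon legs has $\omega\le-1$, where $\omega$ includes the loops inside contracted blocks.

Conversely, insert arbitrary blocks of the prescribed kinds into a skeleton obeying (S). Any maximal block of the result contains each inserted block that it meets, so by (S) it is one of them. The sum over diagrams is therefore a sum over skeletons with three effective vertices. These are the complete one- and two-loop self energies $\Pi_1,\Pi_2$ and the complete one-loop three-gluon vertex $\Lambda$. The Appendix shows that, with transverse legs, they are finite at $d=3$ and obey

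$$|\Pi_1(p)|\le c\langle p\rangle,\qquad|\Pi_2(p)|\le c\langle p\rangle^{1/4},\qquad|\Lambda|\le c\max_i\langle p_i\rangle^{1/4}.\tag{5}$$

The remaining integrals will be seen to converge absolutely, so we evaluate them at $d=3$.

#### 2.2.2 The integrand

Since $T^2=T$, we may put a projector on each gluon half-line. At a ghost vertex with ghost momenta $q,q'$ we have $T(q-q')q=T(q-q')q'$. The vertex is thus bounded by $\min(|q|,|q'|)$. This is the familiar factorization of the Landau gauge vertex, also used in [9].

Assign a number $d_v$ to each vertex:

| Vertex | $d_v$ |
|---|---|
| three-gluon, ghost, $\Pi_1$ | $1$ |
| $\Pi_2$, $\Lambda$ | $1/4$ |
| four-gluon, insertion | $0$ |

Let $Q_v$ be the largest internal momentum at $v$. A vertex with $d_v>0$ has at most one external leg, whose momentum is then at most $2Q_v$. Up to a fixed constant per line and vertex, which includes the Lorentz sums, the integrand is bounded by

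$$W=\prod_{\text{gluon lines}}\langle q\rangle^{-2}\prod_{\text{ghost lines}}|q|^{-2}\prod_{\text{ghost vertices}}\min(|q|,|q'|)\prod_{\text{other vertices}}\langle Q_v\rangle^{d_v}.$$

Let $H_t$ be the set of internal lines with $|q|>t$, and $S_t$ its complement. Writing each logarithm as an integral over $t$, we obtain the identity

$$\ln W=\int_1^\infty\frac{dt}{t}\,u(H_t)+\int_0^1\frac{dt}{t}\,\sigma(S_t).\tag{6}$$

The function $u$ is a sum over the components $H$ of $H_t$ that contain a line, with

$$u(H)=\sum_{v\in H}d_v-2I(H)-\nu(H).$$

Here $\nu(H)$ counts the vertices of $H$ at which a ghost half-line is a leg.

The function $\sigma$ is twice the number of ghost lines in $S_t$, minus the number of vertices they touch. Equivalently, $\sigma$ is the number of ghost vertices with both ghost lines in $S_t$.

#### 2.2.3 The hard lines

We claim that every connected subgraph $H$ of the skeleton with at least one line obeys

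$$u(H)\le-\tfrac{13}{4}L(H).\tag{7}$$

Let $\ell$ be the number of loops inside the effective vertices of $H$. Let $s\le\ell$ be the number of vertices of type $\Pi_2$ or $\Lambda$. Put

$$\Omega(H)=3L(H)-2I(H)+\sum_{v\in H}d_v=4-E(H)-L(H)-\ell+\frac s4 .$$

Then (7) states that $\Omega-\nu\le-L(H)/4$.

Since $E(H)\ge2$, we have $\Omega\le2-L(H)$. A single vertex has $\Omega=d_v\le1$. Joining two pieces by a bridge gives $\Omega=\Omega_1+\Omega_2-2$. By induction, $\Omega\le1$ always, and $\Omega\le0$ if $H$ has a bridge. This settles $L(H)=0$, and the bound $2-L(H)$ settles $L(H)\ge3$.

For one or two loops it suffices to show $\Omega-\nu\le-\frac12$.

- **Case $\nu\ge2$.** Then $\Omega-\nu\le-1$.
- **Case $\nu=1$.** Ghost legs come in pairs, so both ghost half-lines of one vertex are legs. Its gluon line is then a bridge of $H$, and $\Omega-\nu\le-1$.
- **Case $\nu=0$.** All ghost lines of $H$ lie on closed ghost loops. Remove all bridges and choose a component $H_0$ with a loop. It has only gluon legs, and $\Omega(H)\le\Omega(H_0)$, because attaching a piece by a bridge lowers $\Omega$. Now (S) gives $\omega(H_0)\le-1$. The inequalities $E(H_0)\ge2$ and $L(H_0)\ge1$ give $\omega(H_0)\le1-s$, with $s$ counted in $H_0$. Hence
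$$\Omega(H_0)\le\min(-1,1-s)+\frac s4\le-\frac12 .$$

This proves (7).

#### 2.2.4 The soft lines

Let $S$ be a set of internal lines whose removal leaves $k$ components. The number of independent soft loop momenta is $r(S)=|S|+1-k$. Among the vertices counted by $\sigma(S)$, let $x$ carry an external gluon. We claim that

$$\sigma(S)\le2r(S)+\max(0,x-2).\tag{8}$$

Adding a line to $S$ cannot lower $r$, and gluon lines do not affect $\sigma$. We may thus assume that $S$ is nonempty and contains only ghost lines.

By ghost number conservation, each remaining component $K$ carries an even number $2j_K\ge2$ of ends of lines of $S$. Therefore

$$|S|=\sum_Kj_K,\qquad r=1+\sum_K(j_K-1).$$

The component $K$ contributes at most $j_K$ to $\sigma$. If $j_K\ge2$, this is at most $2(j_K-1)$.

If $j_K=1$, the component contributes only when both ends lie at the same vertex. The gluon at that vertex must then be external, for otherwise it would be a bridge of the whole graph.

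It follows that $\sigma\le2(r-1)+x$, which proves (8). The proof applies to ordinary 1PI diagrams as well as to skeletons.

For $S=S_t$, a vertex counted by $x$ has external momentum $|p_i|\le2t$. Consequently

$$\int_0^1\frac{dt}{t}\max(0,x-2)\le\ln(2^E\Phi).\tag{9}$$

#### 2.2.5 The loop integrations

Fix the loop momenta. Go through the lines in order of decreasing $|q|$, and keep each line unless it closes a loop with those already kept. The kept lines form a spanning tree. Let $B$ be the set of rejected lines.

For every $t$, the kept lines in $H_t$ form a spanning forest of $H_t$. Hence

$$|B\cap H_t|=L(H_t),\qquad|B\cap S_t|=r(S_t).$$

Inserting (7), (8) and (9) into (6) gives the pointwise bound

$$W\le2^E\Phi\prod_{l\in B}\phi(q_l),\qquad\phi(q)=\begin{cases}|q|^{-2},&|q|\le1,\\|q|^{-13/4},&|q|>1.\end{cases}\tag{10}$$

The set $B$ depends on the momenta, but a skeleton with $I$ lines has at most $2^I$ spanning trees. We bound $W$ by the sum of (10) over all of them. In each term, the momenta of $B$ are independent integration variables with unit Jacobian, and

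$$\int\frac{d^3q}{(2\pi)^3}\,\phi(q)=\frac{5}{2\pi^2}<1 .$$

Finally, $I\le3L+E+n$, where $L$ again denotes the loop order of the original diagram. Without its colour factor, every skeleton is therefore bounded by

$$C_1^{\,L+E+n}\,\Phi\tag{11}$$

with an absolute constant $C_1$.

#### 2.2.6 The sum over diagrams

The effective vertices have colour factors $N\delta^{ab}$, $N^2\delta^{ab}$ and $Nf^{abc}$. Each skeleton is thus a sum of ribbon graphs with the weights in (2). The $U(1)$ component decouples from commutator vertices. The only exception is a ring of two-valent vertices, where $N^2$ is replaced by $N^2-1$, which does not affect the bounds.

To count the ribbon graphs, choose a root and a spanning tree, and cut the other $j\le L$ lines. The result is a rooted plane tree with $O(L+E+n)$ edges. The number of such trees, with their line and vertex types and external labels, is at most $E!\,n!\,C_2^{\,L+E+n}$.

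The graph is recovered by pairing the $2j$ cut ends, and its genus is that of the pairing. There are $(2j-1)!!\le2^LL!$ pairings in all. Of these, $O(4^jj^{3h})$ have genus $h$ [17], which is at most $c_h5^L$. Multiplying by (11) proves Theorem 1. ∎

### 2.3 Convergence of the planar series

Theorem 1 has three direct consequences.

1. For each genus, the loop expansion of every gluon vertex function converges absolutely for $|\lambda|<1/C$. The disc does not depend on the genus, the number of legs or the momenta. The same holds for the connected correlators of two or more colour singlet operators $O$, since their reducible diagrams vanish by colour conservation.

2. At finite $N$, the Borel transform of each of these series is analytic in a disc that is independent of $N$ and of the momenta. In particular, no renormalon singularities accumulate at the origin.

3. Write the planar propagator of $a_\mu$ as $T_{\mu\nu}D(p)$, with $1/D=p^2+m^2+\Pi$. By (3) and (5), for $|\lambda|\le1/(2C)$,
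$$|\Pi(p)|\le K\,|g^2N|\max(m,p)\qquad\text{for all }p.\tag{12}$$
For small $\lambda>0$, the summed propagator is therefore finite and positive at every Euclidean momentum. Each order has a limit as $p\to0$ (see the Appendix) and the convergence is uniform, so $D(0)$ exists and is nonzero.

## 3 The inversion method and the choice of gauge

### 3.1 Convergence of the inverted series

Following [1], define

$$\xi=\frac1{D(p)}-p^2=m^2+\Pi(p,m^2).$$

The inversion method solves this relation for $m^2$ as a power series in $g^2N$, at fixed $p$ and $\xi>0$.

**Theorem 2.** *At $N=\infty$, put $y=g^2N\max(\sqrt\xi,p)/\xi$. There are absolute constants $\delta_0,y_0>0$ such that the inverted series obeys*

$$m^2=\xi\Big(1+\sum_{L\ge1}b_L(p/\sqrt\xi)\,y^L\Big),\qquad|b_L|\le\delta_0\,y_0^{-L}.\tag{13}$$

*In particular it converges for $|y|<y_0$.*

*Proof.* Write $m^2=\xi(1+\delta)$ and expand $\Pi$ in $\delta$. The $n$-th derivative with respect to $m^2$ is, up to a sign, the function $\Gamma_{2,n}$ with insertions at zero momentum.

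By (3), the double series in $g^2N/\sqrt\xi$ and $\delta$ converges when both have modulus at most $\delta_0=1/(2C)$. The two terms not covered by (3) are bounded by (5). Thus $\Pi/\xi$ is analytic there, and $|\Pi/\xi|\le K'|y|$.

Take $y_0=\min(\delta_0,\delta_0/K')$. For $|y|<y_0$, Rouché's theorem shows that $\delta+\Pi/\xi=0$ has exactly one solution with $|\delta|<\delta_0$. This solution is simple, hence analytic in $y$. Cauchy's inequality gives (13). ∎

### 3.2 The gap equation at zero momentum

Removing the regulator means setting $\delta=-1$, which lies outside the disc just used. Theorem 2 therefore does not validate the roots of the gap equation $m^2=0$.

That equation has a simple meaning at $p=0$. The ghost dressing function $F$ obeys $1/D(0)=m^2F(0)$ [9], so $m^2/\xi=1/F(0)$. The gap equation is thus Gribov's horizon condition $1/F(0)=0$, expanded in $g^2N/\sqrt\xi$. At one loop,

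$$F(0)=1+\frac23g^2N\int\frac{d^3k}{(2\pi)^3}\frac1{k^2(k^2+m^2)}=1+\frac{\lambda}{6\pi}.$$

This confirms the sign of the self energy (19) below. The expression printed in [1] has the opposite overall sign. With the sign of (19), the one-loop inversion gives the finite value $D(0)=36\pi^2/(g^2N)^2$. This number is an uncontrolled estimate.

### 3.3 $A^2_{\min}$ beyond the Landau gauge

So far we have treated the gauge invariant field $a_\mu$. We now turn to $A_\mu$ itself, with the gauge fixing term

$$\frac12\int d^3x\;\partial A\,\frac1{\alpha(-\partial^2)}\,\partial A .$$

We take $\alpha(p^2)$ to be rational, bounded and nonnegative for $p^2\ge0$. A constant $\alpha$ gives the linear covariant gauges. The choice $\alpha=p^2/(p^2+m^2)$ gives the tree propagator $\delta_{\mu\nu}/(p^2+m^2)$.

**Theorem 3.** *Consider the connected Green functions of $A_\mu$ at non-exceptional momenta, for any $N\geq2$.*

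*(a) They are ultraviolet finite to all orders.*

*(b) If $\alpha(0)=0$, they are also infrared finite to all orders.*

*(c) If $\alpha(0)\ne0$, the transverse propagator has a two-loop infrared divergence at every $p\ne0$:*

$$D(p)\Big|_{\rm pole}=-\frac{\alpha(0)^2(g^2N)^2}{768\pi^2\,\epsilon}\left[\frac{2p^4-m^2p^2+m^4}{p^2(p^2+m^2)^3}+\frac{\alpha(p^2)}{p^4}\right].\tag{14}$$

Part (a) parallels the result of [12], and we include a short proof because (b) and (c) need it. The existence of the infrared limit for gauge invariant correlators was noted in [18].

#### 3.3.1 The Feynman rules

We use the non-Abelian Landau-Khalatnikov-Fradkin representation [19]. The gauge fixing is a Gaussian average over the conditions $\partial A=f$, where $f$ has covariance $\alpha(p^2)$. For fixed $f$, the point of the orbit that satisfies this condition is a gauge invariant functional of the field. Its correlators may thus be computed in the Landau gauge. Explicitly,

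$$A_\mu=e^Xa_\mu+V_\mu,\qquad V_\mu=\frac{e^X-1}{X}\,\partial_\mu\varphi,\qquad X^{ab}=gf^{abc}\varphi^c.\tag{15}$$

Here $a$ has the Landau gauge distribution and is independent of $f$, and $\varphi$ is the iterative solution of $\partial A=f$.

The iteration produces trees rooted at the sources $J_\mu$ of $A_\mu$. Their vertices are those of $(J_\mu+i\partial_\mu b)A_\mu$, with $b$ an auxiliary field. The propagators are $\langle b\varphi\rangle\propto1/p^2$ and $\langle\varphi\varphi\rangle=\alpha/p^4$. Each tree vertex has one *outgoing* leg, $J_\mu$ or $\partial_\mu b$, which points to the root. Any subgraph containing a tree vertex has an outgoing leg among its own legs, as one sees by moving towards the root.

#### 3.3.2 The ultraviolet

Subgraphs without tree vertices are those of the Landau gauge, whose poles cancel [8].

For the others, the ultraviolet dimensions are $-\frac12$ for $\varphi$, $\frac12$ for $a$ and the ghosts, and $\frac52$ for an outgoing leg. Each loop brings a factor $g^2$ and each leg a factor $g$, with $g^{-2}$ overall. After extracting the momentum factor of each $\partial b$, the degree of divergence is

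$$4-L-E_a-3E_{\rm out}.$$

Here $E_a$ counts the $a$ and ghost legs, and $E_{\rm out}\ge1$ the outgoing ones.

The degree is negative unless $L=1$, $E_a=0$ and $E_{\rm out}=1$, when it is zero. The leading integrand is then a homogeneous rational function of degree $-3$ in one momentum. It is odd and gives no pole. This proves (a).

#### 3.3.3 The infrared for $\alpha(0)=0$

In a given region, contract each connected set of hard lines to a vertex. Since the momenta are non-exceptional, all sources lie in one such vertex, which we call the source vertex.

Assign to the fields infrared dimensions $\Delta$, such that a propagator is $O(q^{\Delta+\Delta'-3})$. Let $\Delta_v$ be the sum of the dimensions of the soft legs of $v$, plus the number of soft momentum factors. The degree of the region is

$$\Delta_{\rm source}+\sum_{v\ne{\rm source}}(\Delta_v-3).\tag{16}$$

For $\alpha(0)=0$ we can take $\Delta=\frac32$ for $a$, and $\Delta=\frac12$ for $\varphi$, $b$ and the ghosts. A vertex with a single leg vanishes by colour symmetry. Two kinds of vertices remain besides the source vertex.

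- **No outgoing leg.** The vertex has only $a$ and ghost legs, and each ghost leg carries a momentum factor. Each leg contributes at least $\frac32$, so $\Delta_v\ge3$.
- **An outgoing leg.** The factor $\partial_\mu b$ contributes $\frac32$. By rotation invariance, its index is contracted with an $a$ leg, another outgoing leg or a soft momentum. The first two options add $\frac32$. The third adds $1$, and a second leg adds at least $\frac12$. Again $\Delta_v\ge3$.

Thus (16) is at least $\Delta_{\rm source}\ge\frac12$, and (A) proves (b).

#### 3.3.4 The infrared for $\alpha(0)\ne0$

We now have $\Delta=-\frac12$ for $\varphi$ and $\Delta=\frac32$ for $b$. A region with one soft loop gives no pole, by the oddness argument of Section 3.3.2. At two loops we therefore need only regions in which both loops are soft. The source vertex is then the tree propagator in a soft background, and all other vertices are elementary. Reading such logarithms as the effect of a background field goes back to [3, 20].

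An elementary vertex of order $g^j$ has $\Delta_v-3\ge-j/2$. A source vertex with $k$ soft legs is of order $g^k$, and the total order is $g^4$. The degree (16) is thus at least $w-2$, where $w=\Delta_{\rm source}+k/2$. The contributions to $w$ are $0$ for $\varphi$, $1$ for a soft momentum, $2$ for $a$, $3$ for $\partial b$ and $4$ for a ghost pair. Only $w\le2$ matters, so there is no soft $b$ or ghost leg.

The source vertex is then the covariance of the linearization of (15),

$$\delta A_\mu=e^X\delta a_\mu+D_\mu(A)\eta,\qquad\partial\,\delta A=\delta f,\tag{17}$$

where the second equation fixes $\eta$. It depends on the background only through $V$ and $e^Xa$. Terms linear in these fields vanish under the colour trace. The only remaining term with $w\le2$ is $V^a_\mu V^a_\nu$.

*The hard factor.* The coefficient of this term can be read off from a constant commuting background $V$, with $a=0$. A colour component of charge $e$ has covariant momentum $P=p+v$, where $v=geV$. For this component, $e^X\delta a$ has covariance $T(P)/(P^2+m^2)$, and (17) gives

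$$\delta A_\mu=\Big(\delta_{\mu\nu}-\frac{P_\mu p_\nu}{p\cdot P}\Big)(e^X\delta a)_\nu-\frac{iP_\mu}{p\cdot P}\,\delta f .$$

Contracting the covariance with $\frac12T(p)$, we find

$$D=\frac1{P^2+m^2}\Big(1+\frac{p^2v_T^2}{2(p\cdot P)^2}\Big)+\frac{\alpha(p^2)\,v_T^2}{2(p\cdot P)^2},$$

where $v_T=T(p)v$. The second order term, averaged over the direction of $v$, is

$$\frac{v^2}{3}\left[\frac{p^2-3m^2}{(p^2+m^2)^3}+\frac1{p^2(p^2+m^2)}+\frac{\alpha(p^2)}{p^4}\right].\tag{18}$$

This bracket equals the one in (14). The colour average replaces $v^2$ by $g^2N\langle V^a_\mu V^a_\mu\rangle/(N^2-1)$.

*The soft factor.* A vertex containing $a$ raises the degree above zero, so we may set $a=0$ and $\alpha=\alpha(0)$. Then $\partial V=f$, and the longitudinal part of $V$ receives no correction. The transverse part starts with $\frac g2f^{abc}\partial_\mu\varphi^b\varphi^c$. Its propagator is

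$$\frac{g^2N\alpha(0)^2}{4}\int\frac{d^3q}{(2\pi)^3}\frac{q^2-(q\cdot k)^2/k^2}{q^4(k-q)^4}=\frac{g^2N\alpha(0)^2}{64\,k^3}.$$

Here a Feynman parameter reduces the integral to $(16\pi k^3)^{-1}\int_0^1dz\,[z(1-z)]^{-1/2}=1/(16k^3)$. The result agrees with the $\alpha^2$ term of the massless one-loop propagator [3].

Summing over the two polarizations and integrating over small $k$ gives

$$v^2\;\to\;\frac{\alpha(0)^2(g^2N)^2}{64\pi^2}\int_0\frac{dk}{k^{1+4\epsilon}} .$$

The lower limit produces $-1/(4\epsilon)$. Together with (18), this is (14). The bracket is positive, since $2p^4-m^2p^2+m^4>0$. This completes the proof of Theorem 3. ∎

## 4 Discussion

We have shown that $A^2_{\min}$ does more than make each order of perturbation theory finite. For small $g^2N/m$, the planar series of the gauge invariant vertex functions converges, and so does the inverted series for the propagator. The main new ingredient is the inequality (8), which controls any number of massless ghost lines with a fixed cost per loop.

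The stabilization extends to gauge variant Green functions precisely when $\alpha(0)=0$. The obstruction in other gauges comes from pure gauge configurations, on which a gauge invariant mass term has no effect. This answers the infrared question of [1] for the linear covariant gauges. Ultraviolet power counting holds in all of them, but only the Landau gauge is infrared finite.

Several limitations remain. We have not evaluated the radius of convergence, and we do not reach $m=0$, so nothing here establishes a mass gap for massless Yang-Mills theory. At finite $N$ we obtain a Borel transform near the origin, but not Borel summability. Quarks are not included. Finally, $A^2_{\min}$ is defined perturbatively, so Gribov copies are ignored. Whether the planar propagator can be continued to the horizon condition of Section 3.2 is now a question about a well defined analytic function.

## Appendix: The bounds on the three blocks

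We set $m=1$, omit coupling and colour factors, and prove (5).

**The one-loop self energy.** With $s=p^2$, the result of [9] is

$$\begin{aligned}\Pi_1=\frac1{128\pi s^{3/2}}\Big[&-4(5s^2+7s-1)\sqrt s+\pi(s^2-2)s^2-4(s+1)^2(s^2-6s+1)\arctan\sqrt s\\&+2s(s+4)(s^2-12s+8)\arctan\frac{\sqrt s}{2}\Big].\end{aligned}\tag{19}$$

This function is continuous, tends to $1/(6\pi)$ as $p\to0$, and behaves as $-11p/64$ at large $p$. The first bound follows.

**The one-loop three-gluon vertex.** Let $P=\max_i|p_i|$. Put $R=\langle P\rangle$ for the gluon loops and $R=P$ for the ghost loop. For loop momentum $|q|>4R$, the integrand is an odd function of degree $-3$ plus $O(R/q^4)$. The odd part integrates to zero and the remainder is bounded by a constant.

For $|q|<4R$, bound each three-gluon vertex by the larger of its two internal $\langle q_i\rangle$. Both gluon topologies are then at most $c/\min_i\langle q_i\rangle^3$, which integrates to $O(\ln2R)$.

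The ghost triangle is at most $c/(|q_1||q_2||q_3|)$. One of the $|q_i|$ is at least $P/2$, so this is at most $(c'/P)\sum_i|q_i|^{-2}$. Its integral over $|q|<4P$ is bounded by a constant. Hence $|\Lambda|\le c\ln(2\langle P\rangle)$.

**The two-loop self energy.** The poles cancel in the sum of diagrams [8], and $\Pi_2$ is continuous for $p>0$. We apply (B) at both ends.

For $p\to0$, a region with $r$ soft loops has degree at least $3r-\sigma$. By (8) with $x\le2$, this is at least $r$. The region without soft loops gives a Taylor series. Thus $\Pi_2(p)=\Pi_2(0)+O(p\ln^kp)$ for some $k$. The same argument shows that the self energy has a limit as $p\to0$ at every loop order.

For $p\to\infty$, the soft lines have momenta of order $m$. They form a graph with $r\le2$ loops, attached to the hard part by $e\ge2$ legs. Let it have $I$ lines, $V_3$ cubic and $V_4$ quartic soft vertices. Then $3V_3+4V_4+e=2I$ and $r=I-V_3-V_4$, so its degree is

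$$3r-2I+V_3=e-r\ge0 .$$

Since $\Pi_2$ is dimensionless, no positive power of $p/m$ occurs, and $\Pi_2=O(\ln^kp)$. This proves the remaining bound in (5).
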